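\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}

\begin{document}

\title[Positive definite functions and embedding in $L_0$]
{Positive definite functions and embedding in $L_0$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random vector $X$ in $\R^n$ is an $n$-dimensional version of a random variable $Y$ if
every linear combination $(a,X)$ of its coordinates is distributed as a multiple
$\gamma(a)Y$ of $Y$. Koldobsky proved Lisitsky's conjecture that the space $(\R^n,\gamma)$
then embeds in $L_0$. Equivalently, if $K$ is an origin symmetric star body and
$f(\|\cdot\|_K)$ is positive definite for some even continuous non-constant $f$, then
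$(\R^n,\|\cdot\|_K)$ embeds in $L_0$. We give a short proof of this theorem that uses only
Bochner's theorem, the uniqueness theorem for characteristic functions, and Tonelli's
theorem. The proof also identifies the measure that realizes the embedding: it is the
distribution of the direction of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$, and let $Y$ be a random variable that is not almost surely zero. In the
terminology of Eaton \cite{E}, a random vector $X$ in $\R^n$ is an
\emph{$n$-dimensional version} of $Y$ with \emph{standard} $\gamma$ if $\gamma$ is positive
on $\R^n\setminus\{0\}$ and, for each $a\in\R^n$, the scalar product $(a,X)$ has the same
distribution as $\gamma(a)Y$. Eaton asked which functions can be standards.

Every standard is even, continuous and homogeneous of degree one \cite{Ku,M3}. It is
therefore the Minkowski functional $\|x\|_K=\min\{s\ge0:\ x\in sK\}$ of an origin symmetric
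\emph{star body}, that is, of a compact set $K=-K$, star-shaped about the origin and
containing it in the interior, whose Minkowski functional is continuous. Convexity is not
assumed. The characteristic function of $X$ is then $f(\|\cdot\|_K)$, where $f$, the
characteristic function of $Y$, is even, continuous and non-constant. Recall that a function
$F$ on $\R^n$ is \emph{positive definite} if all the matrices $(F(x_i-x_j))_{i,j=1}^m$ are
positive semidefinite. Bochner's theorem says that the continuous positive definite functions
with $F(0)=1$ are exactly the characteristic functions of random vectors. So Eaton's question
asks for which bodies $K$ some non-constant function of the form $f(\|\cdot\|_K)$ is
continuous and positive definite.

The basic examples come from L\'evy's stable laws \cite{Le}: if $(\R^n,\|\cdot\|)$ is a
subspace of $L_q$ with $0<q\le2$, then $\exp(-\|\cdot\|^q)$ is positive definite. Bretagnolle,
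Dacunha-Castelle and Krivine \cite{BDK} proved the converse. Schoenberg's question \cite{S}
about the functions $\exp(-\|\cdot\|_q^p)$ on $\ell_q^n$, $q>2$, was settled by Misiewicz
\cite{M2} for $q=\infty$ and by Koldobsky \cite{K1} for finite $q$; see also Zastavnyi \cite{Z}.
The books \cite{M3,K2} give a fuller history. Misiewicz \cite{M1} conjectured that all
standards come from subspaces of $L_q$, $0<q\le 2$. Lisitsky \cite{Li} proposed the weaker
statement that they all admit the logarithmic representation below, which was later studied,
and given its name, by Kalton, Koldobsky, Yaskin and Yaskina \cite{KKYY}.

\begin{df}
The space $(\R^n,\|\cdot\|_K)$ \emph{embeds in $L_0$} if, for some finite Borel measure $\mu$
on $S^{n-1}$ and some $C\in\R$,
\begin{equation}\label{logrepr}
\ln\|x\|_K=\int_{S^{n-1}}\ln|(x,\xi)|\,d\mu(\xi)+C,\qquad x\in\R^n.
\end{equation}
\end{df}

Lisitsky's conjecture was first verified under additional assumptions, such as moment
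conditions; see \cite{Ku,Li,K3}. For instance, if $\ln|Y|$ is integrable, one takes
expectations to get $\Ex\ln|(x,X)|=\ln\|x\|_K+\Ex\ln|Y|$, and then passes to polar
coordinates. In general these expectations do not exist. The full conjecture was proved by
Koldobsky \cite[Theorem 1]{K4}. His theorem is the first assertion below; the second comes
out of our proof. We write $|\cdot|_2$ for the Euclidean norm.

\begin{theorem}\label{main}
Suppose that $K$ is an origin symmetric star body in $\R^n$, $n\ge2$, that $f:\R\to\R$ is even,
continuous and non-constant, and that $f(\|\cdot\|_K)$ is positive definite on $\R^n$. Then
$(\R^n,\|\cdot\|_K)$ embeds in $L_0$.

Moreover, if $X$ is a random vector with characteristic function $f(\|\cdot\|_K)/f(0)$, then
\eqref{logrepr} holds with $\mu$ equal to the distribution of $X/|X|_2$ conditioned on $X\ne0$.
\end{theorem}

\begin{co}[\cite{K4}]
The standard of any $n$-dimensional version is the Minkowski functional of an origin symmetric
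star body $K$ such that $(\R^n,\|\cdot\|_K)$ embeds in $L_0$.
\end{co}

The only earlier proof of the full theorem that we know is the one in \cite{K4}. It rests on
the characterization of embedding in $L_0$ by the distributional Fourier transform of
$\ln\|\cdot\|_K$ \cite[Theorem 3.1]{KKYY}. A regularized Mellin integral of $f$ is split into
three terms, whose limits are found in four lemmas, one of them along a subsequence and with
the help of a tail inequality for measures.

We obtain \eqref{logrepr} directly, without test functions or passages to the limit. The idea
is to take the expectation of the difference $\ln|X|_2-\ln|(x,X)|$ and never of its two terms.
For $|x|_2\le1$ the difference is non-negative, so its expectation exists. This expectation is
determined by the separate distributions of $|X|_2$ and $|(x,X)|$, and hence depends on $x$
only through $\|x\|_K$.

Both ingredients have precedents. Simons \cite{Si} showed that the expectation of a sum of two
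random variables, when it exists, depends only on their marginal distributions.
Lemma~\ref{tail} is an elementary form of this principle for an ordered pair. Averaging over
the sphere to see that a logarithmic integral is finite appears in \cite[Section 2]{KKYY}.
Our contribution is the observation that together they make the moment assumption
unnecessary.

Section 2 contains the complete proof. In Section 3 we give examples and a consequence of the
explicit form of $\mu$.

\section{Proof of Theorem \ref{main}}

We use the conventions $\ln 0=-\infty$ and $\ln(v/0)=+\infty$ for $v>0$.

\begin{lemma}\label{tail}
If $U$ and $V$ are real random variables with $0\le U\le V$, then
\[
\Ex\Big[\ln\frac VU\,;\ V>0\Big]
=\int_0^\infty\big(\Prob\{V>t\}-\Prob\{U>t\}\big)\,\frac{dt}{t},
\]
where both sides may be $+\infty$.
\end{lemma}

\begin{proof}
The integral $\int_0^\infty\mathbf 1_{\{U\le t<V\}}\,dt/t$ equals $\ln(V/U)$ if $V>0$, and
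equals $0$ if $V=0$. Take expectations, apply Tonelli's theorem, and note that
$\Prob\{U\le t<V\}=\Prob\{V>t\}-\Prob\{U>t\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\|\cdot\|=\|\cdot\|_K$. Positive definiteness gives $|f|\le f(0)$, so $f(0)>0$, and we may
assume $f(0)=1$. By Bochner's theorem there is a random vector $X$ with
$\Ex e^{i(x,X)}=f(\|x\|)$ for all $x\in\R^n$. Since $f$ is not constant,
$p=\Prob\{X\ne0\}>0$. Let $\mu$ be the distribution of $X/|X|_2$ conditioned on $X\ne0$, and set
\[
I(x)=-\int_{S^{n-1}}\ln|(x,\xi)|\,d\mu(\xi),\qquad x\ne0.
\]
As $\ln|(x,\xi)|\le\ln|x|_2$, this is a well defined element of $(-\infty,+\infty]$. As $\mu$ is
a probability measure, $I(sx)=I(x)-\ln s$ for $s>0$.

The body $K$ is bounded, so we can fix $r>0$ such that $rK$ lies in the Euclidean unit ball.
If $\|x\|=r$, then $|(x,X)|\le|X|_2$, and Lemma~\ref{tail} gives
\[
p\,I(x)=\Ex\Big[\ln\frac{|X|_2}{|(x,X)|}\,;\ X\ne0\Big]
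=\int_0^\infty\big(\Prob\{|X|_2>t\}-\Prob\{|(x,X)|>t\}\big)\,\frac{dt}{t}.
\]
The random variable $(x,X)$ has characteristic function $s\mapsto f(rs)$, so its distribution
is the same for all $x$ with $\|x\|=r$. Hence $I$ is constant on the set $\{\|x\|=r\}$. By the
scaling property of $I$, there is a constant $C\in(-\infty,+\infty]$ such that
\begin{equation}\label{const}
I(x)=C-\ln\|x\|\qquad\text{for all }x\ne0.
\end{equation}

It remains to rule out $C=+\infty$. Let $\sigma$ be the uniform probability measure on
$S^{n-1}$. By Tonelli's theorem and the rotation invariance of $\sigma$,
\[
\int_{S^{n-1}}I(\theta)\,d\sigma(\theta)=\int_{S^{n-1}}\ln\frac1{|\theta_1|}\,d\sigma(\theta)<\infty,
\]
since the density of the coordinate $\theta_1$ is bounded near zero. Thus $I$ is finite at some
point, and so $C$ is finite. Now \eqref{const} is the representation \eqref{logrepr} for
$x\ne0$. At $x=0$ both sides of \eqref{logrepr} equal $-\infty$.
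\end{proof}

\section{Examples}

We first illustrate the case where logarithmic moments do not exist. Let
$(\R^n,\|\cdot\|)$ be a subspace of $L_q$, $0<q\le2$, and let $Z$ be the stable random vector
with characteristic function $\exp(-\|\cdot\|^q)$. Put $X=e^WZ$, where $W$ is a standard Cauchy
variable independent of $Z$. The characteristic function of $X$ is $f(\|\cdot\|)$ with
$f(t)=\Ex\exp(-e^{qW}|t|^q)$. For $x\neq0$, the positive and negative parts of
$\ln|(x,X)|=W+\ln|(x,Z)|$ both have infinite expectation. The factor $e^W$ cancels, however,
in the ratio $|X|_2/|(x,X)|$, and Theorem~\ref{main} gives \eqref{logrepr} with $\mu$ the
distribution of $Z/|Z|_2$.

In this example $\mu$ does not depend on $W$. To see that this is a general phenomenon, we use
a formula from the proof of \cite[Theorem 3.1]{KKYY}.

\begin{pr}[\cite{KKYY}]\label{fourier}
There is a constant $c_n>0$, depending only on $n$, such that \eqref{logrepr} implies
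\[
\int_{\R^n}\ln\|x\|_K\,\hat\phi(x)\,dx
=-c_n\int_{S^{n-1}}\int_0^\infty\phi(t\xi)\,\frac{dt}{t}\,d\mu(\xi)
\]
for every even non-negative $\phi\in C^\infty(\R^n)$ with compact support in
$\R^n\setminus\{0\}$. Here $\hat\phi$ is the Fourier transform of $\phi$.
\end{pr}

\begin{co}\label{direction}
If $X$ is an $n$-dimensional version with standard $\|\cdot\|_K$, then the distribution of
$X/|X|_2$ conditioned on $X\ne0$ depends only on $K$.
\end{co}

\begin{proof}
This distribution $\mu$ is even, because the characteristic function of $X$ is real, and it
satisfies \eqref{logrepr} by Theorem~\ref{main}. Apply Proposition~\ref{fourier} to
$\phi(t\xi)=a(t)b(\xi)$, where $a\ge0$ is a fixed non-zero smooth function with compact
support in $(0,\infty)$, and $b\ge 0$ is smooth and even on $S^{n-1}$. We see that $K$
determines $\int b\,d\mu$ for all such $b$, and these integrals determine the even measure $\mu$.
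\end{proof}

For example, a vector $Z$ with independent standard Cauchy coordinates is a version whose
standard is the norm of $\ell_1^n$. By Corollary~\ref{direction}, the direction of every
version with this standard, conditioned on the vector being non-zero, is distributed as
$Z/|Z|_2$. The versions with this standard were described completely by Cambanis, Keener and
Simons \cite{CKS}.

Finally, Theorem~\ref{main} shows that the norm of a space that does not embed in $L_0$ cannot
be a standard. Such normed spaces exist in every dimension $n\ge4$ \cite{KKYY}. Explicit
families among $q$-sums with $q>2$ and among Orlicz spaces are given in \cite[Section 3]{K4}.

\end{document}
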